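\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\rlp}{\operatorname{rl_{p}}}
\newcommand{\rls}{\operatorname{rl_{s}}}
\newcommand{\gm}{G^{1/m}}

\begin{document}

\title{Locating a robber with periodic probes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Robber Locating game a cop tries to determine the position of an invisible moving robber by asking for his distance from vertices of her choice. Haslegrave, Johnson and Koch proved that if $k$ probes per turn suffice on a connected, possibly infinite, graph $G$, then one probe per turn suffices on the subdivision $\gm$ for every $m\geq 2k+2$ (Haslegrave et al., 2018). We give a simpler proof, in which the cop repeats her probes on a fixed schedule and the only estimate needed is the triangle inequality. The proof works for every $m\geq 2k+1$. For bipartite $G$ it works for every $m\geq k+1$, and this is best possible up to an additive constant.
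\end{abstract}

\section{Introduction}
Games in which a target must be found on a graph go back to the cave-searching problem of Parsons \cite{Par} and to Cops and Robbers, due to Quilliot \cite{Qui} and to Nowakowski and Winkler \cite{NW}. In those games the searchers travel through the graph in order to meet the target. Slater \cite{Sla} and Harary and Melter \cite{HM} asked instead how many simultaneous distance measurements are needed to identify a stationary target; this number is the \textit{metric dimension} of the graph.

The Robber Locating game has both distance measurements and a moving target. It originates with Seager \cite{Sea}, and we use the rules of Carraher, Choi, Delcourt, Erickson and West \cite{CCDEW}. In each turn the cop probes one vertex and learns its distance from the robber, who may then cross an edge or stay still. A graph is \textit{locatable} if she has a strategy which, however he moves, eventually tells her his current position.

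Let $\gm$ denote the subdivision of $G$ in which every edge becomes a path of length $m$. Carraher et al.\ \cite{CCDEW} proved that if $G$ has $n$ vertices then $\gm$ is locatable for $m\geq n$. Haslegrave, Johnson and Koch lowered the threshold to $n/2$ for large $n$, first for complete graphs \cite{HJKa} and then for all graphs \cite{HJKb}. They went on to obtain a bound which does not involve $n$ and which holds for infinite graphs too: if the cop can win on $G$ with $k$ simultaneous probes per turn, then $\gm$ is locatable for all $m\geq 2k+2$ \cite[Theorem~2]{HJKc}. This is the theorem that we reprove. A separate construction \cite[Theorem~5]{HJKc}, which we do not need, shows that the coefficient of $k$ cannot be reduced.

The proof in \cite{HJKc} simulates the game on $G$ by keeping track of the vertex of $G$ nearest to the robber. That vertex can change whenever he visits the middle of a subdivided edge. The cop therefore alternates between two procedures, each with its own proof of termination. One drives him to the middle of a subdivided edge. The other drives him to a vertex of $G$, and starts the $k$ simulated probes again each time he returns to the middle. A later treatment by Pan \cite{Pan} keeps the midpoints and the restarts.

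We show that this tracking is unnecessary. If the cop simply repeats the $k$ simulated probes with period $k+1$, her latest responses are never more than $k$ moves old, and so are wrong by at most $k$. When the robber is at a vertex of $G$ the true distances are multiples of $m$, so she can correct the errors. A single list of probes with a single stopping rule thus replaces both procedures, and midpoints play no part. This also improves the bound to $2k+1$, and to $k+1$ for bipartite graphs.

Several ingredients are taken from \cite{HJKc}: the plan of simulating a strategy for $G$ and reading its distances by rounding, the countability argument, and the identification of a subdivided edge by probing both its ends. Alternating one fixed probe with a sweep through other vertices is a tactic used in \cite{HJKa}. Everything needed for our two theorems is proved below.

\section{From multiple probes to subdivisions}

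Graphs are simple and connected but need not be finite, and $k$ and $m$ are positive integers. A \textit{trajectory} is an infinite sequence of vertices in which consecutive terms are equal or adjacent; its $t$th term is the robber's position at the cop's $t$th turn. In the $k$-probe game she names $k$ vertices at each turn, depending only on earlier responses, and is told the distance from each of them to that position. She \textit{locates} the robber at turn $t$ if all trajectories consistent with the responses so far have the same $t$th term. A strategy is \textit{winning} if it locates him at some turn on every trajectory, and $G$ is \textit{$k$-locatable} if there is a winning strategy. Following \cite{HJKc}, we let $\rlp(G)$ be the least such $k$, and $\rls(G)$ the least $s$ such that $\gm$ is locatable for all $m\geq s$, when these numbers exist.

We regard the vertices of $G$ as vertices of $\gm$ and call them \textit{branch vertices}. The path replacing an edge $uw$ is the \textit{thread} $u\cdots w$, and its vertices other than $u$ and $w$ are \textit{inside} it. Write $d_G$ for distance in $G$ and $d$ for distance in $\gm$. For branch vertices $x$ and $v$ we have $d(x,v)=m\,d_G(x,v)$. If $r$ is inside $u\cdots w$ and is $\ell$ steps along it from $u$, so that $0<\ell<m$, then
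\[
d(x,r)=\min\{m\,d_G(x,u)+\ell,\; m\,d_G(x,w)+m-\ell\}.
\]
Hence the response to a probe at a branch vertex $x$ has the following properties.
\begin{enumerate}[(a)]
\item It is a multiple of $m$ if and only if the robber is at a branch vertex.
\item If he is inside a thread, it is less than $m$ if and only if $x$ is an end of that thread, and it is then his distance from $x$ along the thread.
\end{enumerate}

The cop will need a list of the branch vertices. For infinite graphs this is supplied by the following fact \cite[Lemma~1]{HJKc}, whose proof we include.

\begin{lem}\label{countable}
A $k$-locatable graph has countably many vertices.
\end{lem}
\begin{proof}
Play a fixed winning strategy against a robber who stays at $v$. The responses received until he is located form a finite sequence of integers which determines $v$, and there are only countably many such sequences.
\end{proof}

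\subsection{$\rls(G)$ is at most $2\rlp(G)+1$}

We now prove the main result, which contains \cite[Theorem~2]{HJKc}.

\begin{thm}\label{linear}
Let $G$ be $k$-locatable. Then $\gm$ is locatable for every $m\geq 2k+1$.
\end{thm}
\begin{proof}
Let $\mathcal S$ be a winning $k$-probe strategy on $G$. By Lemma~\ref{countable} there is an infinite sequence $x_1,x_2,\ldots$ of branch vertices which contains each of them at least once. The cop plays on $\gm$ in \textit{phases}, one for each turn of $\mathcal S$. When $\mathcal S$ asks for $a_1,\ldots,a_k$, she starts a phase in which she probes, one per turn, the vertices
\[
a_1,\ldots,a_k,\ x_1,\quad a_1,\ldots,a_k,\ x_2,\quad a_1,\ldots,a_k,\ x_3,\quad\ldots
\]
The phase ends at the first of these probes, from the $k$th onwards, whose response is a multiple of $m$. For each $j$ she then takes the latest response $\delta_j$ from $a_j$, and reports to $\mathcal S$ the integer nearest to $\delta_j/m$.

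If phase $i$ ends, let $v_i$ be the robber's position at its last probe. By (a), this is a branch vertex.

\smallskip
\textit{The reports are the distances $d_G(a_j,v_i)$.} Each $a_j$ is among the first $k$ probes of the phase and recurs every $k+1$ turns, so at the end of the phase the robber has made at most $k$ moves since it was last probed. By the triangle inequality,
\begin{equation}\label{error}
\abs{\delta_j-m\,d_G(a_j,v_i)}\leq k.
\end{equation}
As $k<m/2$, the integer nearest to $\delta_j/m$ is $d_G(a_j,v_i)$.

\smallskip
\textit{The vertices $v_i$ and $v_{i+1}$ are equal or adjacent in $G$.} The robber needs at least $m\geq k$ moves to get from $v_i$ to a different branch vertex. So if he does this during phase $i+1$, his first arrival at such a vertex ends the phase, and that vertex is joined to $v_i$ by a thread.

\smallskip
Thus $\mathcal S$ always receives the true responses for a robber moving legally through $v_1,v_2,\ldots$ in $G$. If every phase ends then, since $\mathcal S$ is winning, for some $t$ the reports from the first $t$ phases determine $v_t$. The cop has these reports at the last probe of phase $t$, when the robber is at $v_t$, so she locates him.

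If some phase never ends, then from its $k$th probe onwards the responses show, by (a), that the robber is staying inside a single thread. Both ends of this thread occur among $x_1,x_2,\ldots$, and by (b) the responses to these two probes identify the thread and his current position on it.
\end{proof}

\subsection{$\rls(G)$ is at most $\rlp(G)+1$ for bipartite $G$}

In a bipartite graph the cop can find the parity of each distance she must report. This lets her correct errors twice as large.

\begin{thm}\label{bipartite}
Let $G$ be bipartite and $k$-locatable. Then $\gm$ is locatable for every $m\geq k+1$.
\end{thm}
\begin{proof}
The cop uses the same phases, and changes only the way she computes her reports. The proof of Theorem~\ref{linear} used $m>2k$ only to recover $d_G(a_j,v_i)$ from \eqref{error}; the rest needed just $m\geq k$. So it is enough to recover this distance when $m>k$.

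Let $y$ be the last vertex probed in phase $i$. Its response is exactly $m\,d_G(y,v_i)$. Since $G$ is bipartite,
\[
d_G(a_j,v_i)\equiv d_G(a_j,y)+d_G(y,v_i)\pmod 2,
\]
so the cop knows the parity of $d_G(a_j,v_i)$. By \eqref{error}, this distance lies in the open interval $(\delta_j/m-1,\,\delta_j/m+1)$, which contains at most one integer of each parity. Hence she can determine it.
\end{proof}

For $n\geq 3$ it is known that $\rlp(K_{n,n})=n$ \cite[Proposition~1]{BGGNSS}, and that $K_{n,n}^{1/m}$ is not locatable when $m\leq n-2$ \cite[Section~4]{HJKa}. So the bound $k+1$ in Theorem~\ref{bipartite} cannot be replaced by $k-2$ for any $k\geq 3$.

\begin{rem}
The conclusion of \cite{HJKa} records the conjecture that locatability is preserved when all edges are subdivided. For subdivisions of equal length $m$, the case $k=1$ of \cite[Theorem~2]{HJKc} confirms this when $m\geq 4$. Theorem~\ref{linear} adds $m=3$, and Theorem~\ref{bipartite} gives every $m\geq 2$ for bipartite graphs. Our argument does not decide the case $m=2$ for other graphs.
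\end{rem}

\end{document}
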